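\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theor]{Definition}
\newtheorem{ex}[theor]{Example}
\newtheorem{re}[theor]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr.deg}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\GA{{\mathbb G}_a}

\begin{document}

\title[Weight spaces and automorphisms of rigid varieties]{Weight spaces and automorphism groups\\ of rigid varieties of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borovik and Gaifullin proved that the neutral component of the automorphism group is a torus for every rigid normal rational affine variety with only constant invertible functions, finitely generated class group and a torus action of complexity one. We give a short elementary proof. It rests on the fact that the weight spaces of the torus are either finite-dimensional or free of rank one over a polynomial ring in one variable. We also show that the neutral component has finite index, which answers a question of the same authors. Finally, we extend the proof of their theorem to all rigid affine varieties with a torus action of complexity at most one.
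\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero and write $\GA$ for the group $(\KK,+)$. All varieties are irreducible. An affine variety $X$ is \emph{rigid} if every $\GA$-action on it is trivial. A connected linear algebraic group without $\GA$-subgroups is a torus, but the neutral component $\Aut(X)^0$ of the automorphism group of an affine variety need not be an algebraic group. Perepechko and Zaidenberg~\cite{PZ} conjectured that for rigid $X$ it is nevertheless a torus.

Arzhantsev and Gaifullin~\cite{AG} showed that the automorphism group of a rigid variety has a unique maximal torus, and that this torus has finite index if the grading it defines is pointed. Toric varieties were treated in~\cite{BoG}, and surfaces in~\cite{PZ,BP}. The main theorem of Borovik and Gaifullin~\cite[Theorem~6.4]{BG} states that $\Aut(X)^0$ is a torus if $X$ is rigid, normal and rational, has only constant invertible functions and a finitely generated divisor class group, and carries a torus action of complexity one. Their proof lifts automorphisms and rigidity to the Cox ring and uses the presentation of this ring by trinomials. It then applies a theory of isolated semi-invariants together with results on toral varieties and surfaces. Rassolov~\cite{Ras} followed this route to treat semirigid varieties.

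Recently Perepechko~\cite[Theorem~1.2]{Pe} proved the conjecture for all rigid affine varieties. Starting from the uniqueness of the maximal torus, he expands a curve of automorphisms in Laurent series at each point of its projective model. He then analyses the poles of the logarithmic derivative, cancels them by cocharacters, and globalizes the local factorizations.

In this note we prove the theorem of Borovik and Gaifullin without either of these techniques, see Theorem~\ref{main}. Let $\KK[X]=\bigoplus A_m$ be the grading defined by the maximal torus. The group $\Aut(X)^0$ preserves each $A_m$. If $A_0=\KK$, these spaces are finite-dimensional. Otherwise $A_0=\KK[x]$, every nonzero $A_m$ equals $\KK[x]e_m$ for some $e_m$, and an automorphism preserving the grading must have the form
$$
x\mapsto \alpha x+\beta,\qquad e_m\mapsto c_me_m\qquad(\alpha,c_m\in\KK^\times,\ \beta\in\KK).
$$
In both cases $\Aut(X)^0$ preserves a finite-dimensional space of generators. So it is a linear algebraic group, and hence a torus. The toric case comes out of the same argument, see Remark~\ref{toric}.

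We add two complements, neither of which is needed for Theorem~\ref{main}. In Theorem~\ref{finite} we show that, under the same hypotheses, $\Aut(X)$ is a finite extension of a torus. This was asked in~\cite[Remark~6.5]{BG}. In Theorem~\ref{general} we remove from Theorem~\ref{main} the assumptions of normality, rationality and constant invertible functions. The latter statement is a special case of Perepechko's theorem, so there we contribute only the proof. Our method does not give his theorem in higher complexity, and we do not revisit the results of~\cite{BG} on $m$-suspensions.

Several ingredients are known. Lemma~\ref{graded}$(i)$ and its proof are taken from~\cite[Theorem~1]{AG}, and the idea goes back to Flenner and Zaidenberg~\cite{FZ}. For Lemma~\ref{graded}$(ii)$ compare~\cite[Lemma~2.1]{Pe}. The case $A_0=\KK$ follows~\cite[Proposition~1]{AG} and~\cite[Proposition~2.2]{AHHL}. Lemma~\ref{free} can also be read off from the theory of polyhedral divisors~\cite{AH}. For a polynomial ring, a computation like the one displayed above occurs in the proof of~\cite[Lemma~2.2]{Ras}. Our observation is that this computation applies to $\KK[X]$ itself, with no passage to the Cox ring. We prove all these ingredients below, so the note depends only on textbook results.

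\section{Preliminaries}
\noindent
From now on $X$ is an affine variety and $A=\KK[X]$. For $\varphi\in\Aut(X)$ and a function $f$ we put $\varphi^*f=f\circ\varphi$.

\subsection{Gradings}
A \emph{torus in $\Aut(X)$} is an algebraic torus $T$ acting regularly and faithfully on $X$. Its character lattice $M$ grades the algebra:
$$
A=\bigoplus_{m\in M}A_m,\qquad A_m=\{f\in A\mid t^*f=m(t)f\text{ for all }t\in T\}.
$$
The \emph{weights}, that is, the $m$ with $A_m\neq0$, generate $M$. We call an automorphism $\varphi$ \emph{graded} if $\varphi^*A_m=A_m$ for all $m$. Graded automorphisms form the centralizer $C(T)$ of $T$ in $\Aut(X)$.

The algebra of invariants $A_0$ is finitely generated by Hilbert's theorem. Each $A_m$ is a finitely generated $A_0$-module. Indeed, finitely many elements of $A_m$ generate the ideal $A\cdot A_m$, and taking components of weight $m$ shows that they generate $A_m$ over~$A_0$.

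The \emph{complexity} of the action is $\dim X-\dim T$. Let $L=\KK(X)^T$ be the field of rational invariants. Nonzero homogeneous functions with linearly independent weights are algebraically independent over $L$, because distinct monomials in them have distinct weights. Therefore
\begin{equation}\label{trdeg}
\trdeg_\KK L\leq \dim X-\dim T.
\end{equation}
In particular $\dim T\leq\dim X$, so every torus in $\Aut(X)$ lies in a maximal one.

\subsection{Families of automorphisms}
We use Ramanujam's definition~\cite{Ra}, as does~\cite{BG}.

\begin{de}
A \emph{family through the identity} is a collection of automorphisms $\varphi_b$, indexed by an irreducible variety $B$, such that $(b,y)\mapsto\varphi_b(y)$ is a morphism $B\times X\to X$ and $\varphi_{b_0}=\mathrm{id}$ for some $b_0\in B$. The members of all such families form a group, the \emph{neutral component} $\Aut(X)^0$.
\end{de}

Since $\KK[B\times X]=\KK[B]\otimes A$, for every $f\in A$ we have a finite sum
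\begin{equation}\label{family}
\varphi_b^*f=\sum_i c_i(b)g_i,\qquad c_i\in\KK[B],\quad g_i\in A.
\end{equation}
Thus $b\mapsto\varphi_b^*f$ is a morphism to a finite-dimensional subspace of $A$. In particular, for any subspace $W\subseteq A$ the condition $\varphi_b^*f\in W$ is closed in $b$.

\begin{lem}\label{linear}
Let $X$ be rigid. Suppose that the algebra $A$ is generated by a finite-dimensional $\Aut(X)^0$-stable subspace $V$. Then $\Aut(X)^0$ is a torus, and it has finite index in the group $G_V=\{\varphi\in\Aut(X)\mid\varphi^*V=V\}$.
\end{lem}
\begin{proof}
Evaluation embeds $X$ in the dual space $V^*$ as a closed subvariety that spans $V^*$, and $G_V$ is the stabilizer of $X$ in $\GL(V^*)$. So $G_V$ is a linear algebraic group acting regularly on $X$, and its identity component $G$ lies in $\Aut(X)^0$. Conversely, by~\eqref{family} a family through the identity defines a morphism $B\to G_V$. Its image is irreducible and contains the identity, so it lies in $G$. Hence $\Aut(X)^0=G$.

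In characteristic zero a nontrivial unipotent element of $G$ lies in a $\GA$-subgroup, which rigidity excludes. By the Jordan decomposition, all elements of $G$ are semisimple. A connected linear algebraic group with this property is a torus~\cite[11.5]{Bo}.
\end{proof}

\subsection{Maximal torus of a rigid variety}
A derivation of $A$ is \emph{locally nilpotent} if every function is killed by some power of it. A nonzero locally nilpotent derivation exponentiates to a nontrivial $\GA$-action, so a rigid variety has none.

\begin{lem}\label{graded}
Let $X$ be rigid and let $T$ be a maximal torus in $\Aut(X)$.
\begin{enumerate}
\item[$(i)$] The torus $T$ is normal in $\Aut(X)$. Hence every automorphism of $X$ permutes the spaces $A_m$ according to an automorphism of $M$.
\item[$(ii)$] Every element of $\Aut(X)^0$ is graded.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$. Let $T'$ be a conjugate of $T$. Take one-parameter subgroups $\lambda$ of $T$ and $\mu$ of $T'$. Let $\delta$ be the derivation that multiplies functions of $\mu$-weight $j$ by $j$. As $A$ is finitely generated, $\delta$ is a finite sum of derivations $\delta_i$ of degree $i$ for the $\ZZ$-grading given by $\lambda$.

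Suppose that $\delta_k\neq0$ for some $k\neq0$, and choose $|k|$ maximal. If $f$ is $\lambda$-homogeneous, then $\delta_k^n(f)$ is the component of $\delta^n(f)$ of degree $\deg f+nk$. All $\delta^n(f)$ lie in the span of the finitely many $\mu$-homogeneous components of $f$, so $\delta_k^n(f)=0$ for large $n$. Thus $\delta_k$ is locally nilpotent, a contradiction.

So $\delta=\delta_0$. Then $\lambda$ preserves the eigenspaces of $\delta$, that is, it commutes with $\mu$. Hence $T$ and $T'$ commute, $TT'$ is a torus, and $T'\subseteq T$ by maximality.

$(ii)$. Take a family through the identity and a nonzero $f\in A_m$. By $(i)$, the closed sets $B_n=\{b\mid\varphi_b^*f\in A_n\}$, $n\in M$, partition $B$. By~\eqref{family}, only finitely many of them are nonempty. Since $B$ is irreducible and $b_0\in B_m$, we get $B=B_m$.
\end{proof}

\section{Centralizer of a torus}

In this section $X$ is normal and rational, $A^\times=\KK^\times$, and $T$ is a torus in $\Aut(X)$ acting with complexity at most one. Rigidity is not assumed.

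\begin{lem}\label{free}
Suppose that $A_0\neq\KK$. Then
\begin{enumerate}
\item[$(i)$] $A_0$ is a polynomial ring $\KK[x]$;
\item[$(ii)$] for every weight $m$ there is $e_m\in A_m$ with $A_m=\KK[x]e_m$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$. By~\eqref{trdeg}, both $A_0$ and $L$ have transcendence degree one. Since $X$ is normal, $A_0=A\cap L$ is integrally closed in $L$. So $\Spec A_0$ is a smooth affine curve. It is dominated by the rational variety $X$, hence it is rational by L\"uroth's theorem. Thus it is an open subset of a line $\Spec\KK[x]$. If a point $a$ of the line were missing, $x-a$ would be a non-constant invertible function on $X$. Therefore $A_0=\KK[x]$.

$(ii)$. Every $h\in L$ is algebraic over $\KK(x)$, so $qh$ is integral over $\KK[x]$ for some nonzero $q\in\KK[x]$. Then $qh\in\KK[x]$, which shows that $L=\KK(x)$. The ratio of two nonzero elements of $A_m$ lies in $L$. Hence $A_m$ is a finitely generated torsion-free $\KK[x]$-module of rank one, and such a module is free.
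\end{proof}

\begin{prop}\label{stable}
The algebra $A$ is generated by a finite-dimensional $C(T)$-stable subspace.
\end{prop}
\begin{proof}
Choose nonzero homogeneous generators $f_1,\ldots,f_s$ of $A$, of weights $m_1,\ldots,m_s$. If $A_0=\KK$, then every $A_m$ is finite-dimensional and we take $V=A_{m_1}+\ldots+A_{m_s}$.

Otherwise we apply Lemma~\ref{free}. Let $\varphi\in C(T)$. Then $\varphi^*$ restricts to an automorphism of $\KK[x]$, so $\varphi^*x=\alpha x+\beta$ with $\alpha\in\KK^\times$, $\beta\in\KK$. Also $\KK[x]\,\varphi^*e_m=\varphi^*A_m=\KK[x]e_m$, so $\varphi^*e_m\in\KK^\times e_m$. Therefore the space
$$
V=\mathrm{span}_\KK\{x^je_{m_i}\mid 0\leq j\leq d,\ 1\leq i\leq s\}
$$
is $C(T)$-stable for every $d$. For large $d$ it contains $f_1,\ldots,f_s$.
\end{proof}

\begin{ex}
Let $X\subseteq\mathbb{A}^4$ be given by $y^2z^3-u^2v^3=1$, and assign to $y,z,u,v$ the weights $(3,0)$, $(-2,0)$, $(0,3)$, $(0,-2)$. Here $x=y^2z^3$, and $e_m$ is the unique monomial of weight $m$ that contains neither $y^2z^3$ nor $u^2v^3$ as a factor. Each coordinate is one of the $e_m$, so graded automorphisms are diagonal. The equation then gives $C(T)=T$.
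\hfill$\diamond$
\end{ex}

\section{Automorphisms of rigid rational varieties}

We can now prove~\cite[Theorem~6.4]{BG}. The hypothesis on the class group made there is not used.

\begin{theor}\label{main}
Let $X$ be a rigid affine variety with a torus action of complexity one. If $X$ is normal and rational and $\KK[X]^\times=\KK^\times$, then $\Aut(X)^0$ is a torus.
\end{theor}
\begin{proof}
Let $T$ be a maximal torus in $\Aut(X)$ containing the image of the acting torus. Its complexity is at most one. By Lemma~\ref{graded} we have $\Aut(X)^0\subseteq C(T)$. By Proposition~\ref{stable}, the group $C(T)$ preserves a finite-dimensional subspace $V$ generating $A$. By Lemma~\ref{linear}, $\Aut(X)^0$ is a torus.
\end{proof}

\begin{re}\label{toric}
When $A_0=\KK$, the argument uses no assumption on $X$ except rigidity. By~\eqref{trdeg}, this case includes all rigid toric varieties, even non-normal ones and those with non-constant invertible functions. So $\Aut(X)^0$ is a torus for them as well, as shown in~\cite[Theorem~3]{BoG} and~\cite[Remark~6.1]{BG}.
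\end{re}

The functions $e_m$ also control the group of components. This answers the question in~\cite[Remark~6.5]{BG}.

\begin{theor}\label{finite}
Under the hypotheses of Theorem~\ref{main}, the torus $\Aut(X)^0$ has finite index in $\Aut(X)$.
\end{theor}
\begin{proof}
Keep $T$ and $V$ as above. Since $\Aut(X)^0\subseteq C(T)\subseteq G_V$, Lemma~\ref{linear} shows that $\Aut(X)^0$ has finite index in $C(T)$. It remains to find a finite set, permuted by $\Aut(X)$, such that an automorphism fixing all its elements is graded.

Let $A_0=\KK$. The weights generate a polyhedral cone of full dimension in $M\otimes\QQ$. If it contained a line, there would be nonzero $f\in A_m$ and $g\in A_{-m}$ with $m\neq0$. Then $fg\in\KK^\times$, so $f$ would be a non-constant invertible function. Hence the cone is generated by the primitive lattice vectors on its extremal rays. By Lemma~\ref{graded}$(i)$, the group $\Aut(X)$ permutes these vectors. An automorphism fixing them acts trivially on $M$, so it is graded.

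Now let $A_0=\KK[x]$. By Lemma~\ref{graded}$(i)$, every automorphism preserves $A_0$ and permutes the spaces $A_m$, so it sends each $e_m$ to a scalar multiple of some $e_n$. It therefore permutes the set $\mathcal D$ of prime divisors of $X$ on which at least one $e_m$ vanishes. Each nonzero $A_m$ contains a monomial in the homogeneous generators $f_1,\ldots,f_s$, and $e_m$ divides this monomial. Hence every member of $\mathcal D$ is a component of the zero set of $f_1\cdots f_s$, and $\mathcal D$ is finite. If $\varphi$ maps each member of $\mathcal D$ to itself, then $\varphi^*e_m$ and $e_m$ have the same divisor. As $X$ is normal, their ratio is an invertible regular function, hence a constant. Thus $\varphi$ is graded.
\end{proof}

\section{General case of complexity $\leq1$}

For an arbitrary $X$ the modules $A_m$ need not be free. In place of the degree of a polynomial in $x$, we bound orders of poles on a curve.

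\begin{theor}\label{general}
Let $X$ be any rigid affine variety with a torus action of complexity at most one. Then $\Aut(X)^0$ is a torus.
\end{theor}
\begin{proof}
Again we pass to a maximal torus $T$, so that all elements of $\Aut(X)^0$ are graded. By Lemma~\ref{linear}, it suffices to show that the $\Aut(X)^0$-orbit of each nonzero $f\in A_m$ spans a finite-dimensional space. This is clear if $A_0=\KK$. Otherwise, by~\eqref{trdeg}, $L$ is the function field of a smooth projective curve $\Gamma$. Let $S\subset\Gamma$ be the set of poles of functions from $A_0$. It is finite because $A_0$ is finitely generated.

For a nonzero finite-dimensional subspace $U\subseteq A_m$ and $p\in\Gamma$ put
$$
\nu_p(U)=\min\{\ord_p(u/f)\mid 0\neq u\in U\}.
$$
The minimum is attained on any basis of $U$, so it is finite, and it is zero for almost all~$p$. Fix such a $U$ that contains $f$ and generates the $A_0$-module $A_m$. We claim that for every graded automorphism $\varphi$,
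\begin{equation}\label{orders}
\nu_p(\varphi^*U)=\nu_p(U)\ \text{ for }p\notin S,
\qquad
\sum_{p\in\Gamma}\nu_p(\varphi^*U)=\sum_{p\in\Gamma}\nu_p(U).
\end{equation}
Indeed, both $U$ and $\varphi^*U$ generate $A_m$ over $A_0$. So for $p\notin S$ both sides of the first equality are the minimum of $\ord_p(u/f)$ over all nonzero $u\in A_m$. Next, $\varphi^*$ preserves $L$ and induces an automorphism $\sigma$ of $\Gamma$. From $(\varphi^*u)/f=\varphi^*(u/f)\cdot(\varphi^*f)/f$ we get
$$
\nu_p(\varphi^*U)=\nu_{\sigma(p)}(U)+\ord_p\bigl((\varphi^*f)/f\bigr).
$$
The second equality follows, since principal divisors have degree zero.

Now take a family through the identity. For $p\in\Gamma$ and $n\in\ZZ$, the elements $u\in A_m$ with $\ord_p(u/f)\geq n$ form a subspace. By~\eqref{family}, the condition $\nu_p(\varphi_b^*U)\geq n$ is therefore closed in $b$. Hence the set
$$
B'=\{b\in B\mid \nu_p(\varphi_b^*U)\leq\nu_p(U)\text{ for all }p\in S\}
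$$
is open. It contains $b_0$, so it is dense. For $b\in B'$, the equalities~\eqref{orders} force $\nu_p(\varphi_b^*U)=\nu_p(U)$ at every $p\in\Gamma$. So the closed conditions $\nu_p(\varphi_b^*U)\geq\nu_p(U)$ hold on all of $B$.

Since $f\in U$, we conclude that for every $\varphi\in\Aut(X)^0$ the function $(\varphi^*f)/f$ lies in
$$
\{h\in L\mid\ord_p h\geq\nu_p(U)\text{ for all }p\in\Gamma\}.
$$
This is the Riemann--Roch space of a divisor that does not depend on $\varphi$, and it is finite-dimensional.
\end{proof}

\begin{re}
Theorem~\ref{finite} does not extend to this generality. The variety $(\KK^\times)^2$ is rigid, normal and rational, but its automorphism group $(\KK^\times)^2\rtimes\GL_2(\ZZ)$ has infinitely many components, see~\cite[Example~1]{AG}. So the assumption on invertible functions cannot be dropped there.
\end{re}

\begin{thebibliography}{99}

\bibitem{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

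\bibitem{AG} I.~Arzhantsev and S.~Gaifullin, \emph{The automorphism group of a rigid affine variety}, Math. Nachr. \textbf{290} (2017), 662--671. Statements are numbered as in arXiv:1607.03472.

\bibitem{AHHL} I.~Arzhantsev, J.~Hausen, E.~Herppich and A.~Liendo, \emph{The automorphism group of a variety with torus action of complexity one}, Mosc. Math. J. \textbf{14} (2014), 429--471.

\bibitem{BP} I.~Beldiev and A.~Perepechko, \emph{Automorphism groups of non-normal rigid affine surfaces are finite-dimensional}, arXiv:2607.00652.

\bibitem{BoG} I.~Boldyrev and S.~Gaifullin, \emph{Automorphisms of nonnormal toric varieties}, Mat. Zametki \textbf{110} (2021), no.~6; arXiv:2012.03346.

\bibitem{Bo} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, New York, 1991.

\bibitem{BG} V.~Borovik and S.~Gaifullin, \emph{Isolated torus invariants and automorphism groups of rigid varieties}, arXiv:2007.07882.

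\bibitem{FZ} H.~Flenner and M.~Zaidenberg, \emph{On the uniqueness of $\mathbb{C}^*$-actions on affine surfaces}, in: Affine Algebraic Geometry, Contemp. Math. \textbf{369} (2005), 97--111.

\bibitem{Pe} A.~Perepechko, \emph{Neutral components of automorphism groups of (semi)rigid affine varieties}, arXiv:2609.10401.

\bibitem{PZ} A.~Perepechko and M.~Zaidenberg, \emph{Automorphism groups of rigid affine surfaces: the identity component}, arXiv:2208.09738.

\bibitem{Ra} C.~P.~Ramanujam, \emph{A note on automorphism groups of algebraic varieties}, Math. Ann. \textbf{156} (1964), 25--33.

\bibitem{Ras} K.~Rassolov, \emph{Automorphism groups of semi-rigid $T$-varieties of complexity one}, arXiv:2609.09362. We refer to the version with this title.

\end{thebibliography}

\end{document}
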